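\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\per}{per}
\newcommand{\E}{\mathbb E}

\title{\bf Generalized Tur\'an problems for longer even cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ex(n,H,F)$ be the largest number of copies of $H$ that an $F$-free graph of order $n$ can contain. Gerbner, Gy\H{o}ri, Methuku, and Vizer showed that $\ex(n,C_{2\ell},C_{2k})$ has order $n^\ell$ for $\ell\ne k$, and raised the problem of closing the gap between their bounds. Liu and Wu did so for $\ell<k$. We treat the remaining range $\ell>k\ge3$, where the known bounds differ by a factor superexponential in $\ell$. We prove that
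\[
\ex(n,C_{2\ell},C_{2k})=(\beta(\ell,k)+o(1))n^\ell,
\]
where the algebraic number $\beta(\ell,k)$ is the maximum of an explicit polynomial over distributions on the cliques of finite $C_k$-free graphs. We show that $\beta(\ell,3)=\ell^{-\ell}$ and find $\beta(\ell,k)$ exactly for $k^2\le\ell\le e^{ck}$. We also prove that $\beta(\ell,k)=((\gamma+o(1))k^2/\ell)^\ell$, with an explicit $\gamma\approx0.440$, when $k$ and $\ell/(k\log k)$ tend to infinity.
\end{abstract}

\section{Introduction}

For graphs $H$ and $G$, write $N(H,G)$ for the number of subgraphs of $G$ isomorphic to $H$. The generalized Tur\'an number $\ex(n,H,F)$ is the largest value of $N(H,G)$ over the $n$-vertex graphs $G$ with no subgraph isomorphic to $F$. Its general theory goes back to Alon and Shikhelman~\cite{AS} and is surveyed in~\cite{Survey}.

Our subject is the case of two even cycles. Here the order of magnitude was found independently by Gishboliner and Shapira~\cite{GS} and by Gerbner, Gy\H{o}ri, Methuku, and Vizer~\cite{GGMV}. Put $(a)_t=a(a-1)\cdots(a-t+1)$ and $(a)_0=1$.

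\begin{theorem}[Gerbner, Gy\H{o}ri, Methuku, and Vizer~\cite{GGMV}]\label{thm:GGMV}
For fixed distinct $k,\ell\ge3$,
\[
\ex(n,C_{2\ell},C_{2k})\le\left(\frac{2^{\ell-2}(k-1)^\ell}{2\ell}+o(1)\right)n^\ell .
\]
In the other direction, $\ex(n,C_{2\ell},C_{2k})/n^\ell$ is at least $(k-1)_\ell/(2\ell)-o(1)$ if $\ell<k$, and at least $\ell^{-\ell}-o(1)$ if $\ell>k$.
\end{theorem}

They posed the problem of closing the gap between these bounds. For $k=2$ the leading constant is known to be $1/(2\ell)$; see~\cite{GP,GS}. The range $\ell<k$ was settled recently.

\begin{theorem}[Liu and Wu~\cite{LW}]\label{thm:LW}
If $k>\ell\ge2$, then $\ex(n,C_{2\ell},C_{2k})=\bigl(\frac{(k-1)_\ell}{2\ell}+o(1)\bigr)n^\ell$.
\end{theorem}

Han and Chen~\cite{HC} then found the exact value in this range for large $n$, extending a result of Chen and Deng~\cite{CD}. The constant in Theorem~\ref{thm:LW} comes from $K_{k-1,n-k+1}$, which contains no $C_{2\ell}$ when $\ell>k$. To our knowledge, the leading constant was not known, or known to exist, for any pair $\ell>k\ge3$.

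For nonnegative weights $w$ on the pairs of a set, let
\[
Z(w)=\sum_{C}\prod_{uv\in E(C)}w(uv),
\]
where $C$ runs over the $\ell$-cycles on that set. A \emph{template} is a probability distribution $\mu$ on the cliques of a finite $C_k$-free graph; the empty clique is allowed. Define
\[
w_\mu(uv)=\sum_{Q\ni u,v}\mu(Q),
\qquad
\beta(\ell,k)=\sup_{\mu}Z(w_\mu),
\]
where $\mu$ ranges over all templates. Our main theorem identifies the leading constant for all longer even cycles.

\begin{theorem}\label{thm:main}
For all fixed $\ell>k\ge3$,
\[
\ex(n,C_{2\ell},C_{2k})=(\beta(\ell,k)+o(1))n^\ell .
\]
The supremum defining $\beta(\ell,k)$ is attained and is an algebraic number. For each $N\ge1$, some template on at most $N$ vertices comes within $k^{\ell+2}/N$ of it.
\end{theorem}

The other results evaluate this constant. When the hexagon is forbidden, the lower bound of Theorem~\ref{thm:GGMV} is sharp.

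\begin{theorem}\label{thm:hexagon}
For every fixed $\ell\ge4$, we have $\ex(n,C_{2\ell},C_6)=(1+o(1))(n/\ell)^\ell$.
\end{theorem}

For larger $k$ there are better constructions. A \emph{necklace} consists of $m>k$ copies of $K_{k-1}$, called \emph{beads}, arranged cyclically so that consecutive beads share one vertex and all other pairs of beads are disjoint. It is $C_k$-free. The paths between two given vertices of a bead are counted according to length by
\[
P(z)=\sum_{j=1}^{k-2}(k-3)_{j-1}z^j .
\]
Hence the uniform distribution on the beads has $Z(w_\mu)=m^{-\ell}[z^\ell]P(z)^m$, where $[z^\ell]$ extracts a coefficient. Taking $m=\ell-1$ already gives $\beta(\ell,k)>\ell^{-\ell}$ for $k\ge4$ and $\ell\ge k+2$. In a wide range, the best necklace is exactly optimal.

\begin{theorem}\label{thm:necklace}
There is an absolute constant $c>0$ such that, whenever $k\ge3$ and $k^2\le\ell\le e^{ck}$,
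\[
\beta(\ell,k)=\max_{m\ge1}\ m^{-\ell}[z^\ell]P(z)^m .
\]
\end{theorem}

For still longer cycles, necklaces lose to random constructions of large girth. Let $p\approx0.7968$ be the positive solution of $1-p=e^{-2p}$, and set
\[
q=1-p,\qquad \gamma=epq\approx0.440 .
\]

\begin{theorem}\label{thm:growth}
Let $\ell>k\ge3$.
\begin{enumerate}[label=(\roman*)]
\item We have
\[
\left(\frac{(\gamma-o(1))(k-1)(k-2)}{\ell}\right)^{\ell}\le\beta(\ell,k)\le\left(\frac{(k-1)(k-2)}{2\ell}\right)^{\ell},
\]
where $o(1)\to0$ as $\ell\to\infty$ with $k$ fixed.
\item If $k\to\infty$ and $\ell/(k\log k)\to\infty$, then $\beta(\ell,k)=\bigl((\gamma+o(1))k^2/\ell\bigr)^\ell$.
\item If $k$ is sufficiently large and $\ell$ is sufficiently large in terms of $k$, then $\beta(\ell,k)$ exceeds the maximum in Theorem~\ref{thm:necklace}.
\end{enumerate}
\end{theorem}

Thus Theorem~\ref{thm:necklace} needs some upper bound on $\ell$. We do not obtain a closed formula outside the ranges of Theorems~\ref{thm:hexagon} and~\ref{thm:necklace}, nor a general bound on the order of an optimal template.

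The idea behind Theorem~\ref{thm:main} is due to Liu and Wu~\cite{LW}. A Frobenius-norm estimate confines one side of almost every counted cycle to a polylogarithmic set, and almost all neighborhoods in this set are cliques of a $C_k$-free graph. Before applying this estimate to a codegree matrix, they discard $O(|E(G)|^{\ell-1})$ cycles, which is too many when $\ell>k$. We avoid that step by truncating the adjacency matrix itself. Reductions to weighted cycle counts were used earlier for planar graphs by Cox and Martin~\cite{CM}. The solution of their problem by Lv et al.~\cite{Lv} supplies the upper bounds on $\beta$ in Theorems~\ref{thm:hexagon} and~\ref{thm:growth}(i).

\medskip
\noindent\textbf{Notation.}
We always write $s=k-1$, so a clique in a template has at most $s$ vertices. The neighborhood and degree of $v$ in $G$ are $N_G(v)$ and $d_G(v)$, and $f(u,v)=|N_G(u)\cap N_G(v)|$. The \emph{weight} of a set of pairs is the product of their weights. Given $w$, let $W(u,v)$ be the total weight of the $u$--$v$ paths with $\ell-1$ edges; thus $W(u,v)=\partial Z/\partial w(uv)$. The \emph{incidence graph} of a family of sets is the bipartite graph joining each set to its elements. Logarithms are natural.

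\section{Key lemmas}

In this section and the next, $\ell>k\ge3$ are fixed. We need two known results.

\begin{theorem}[Bondy--Simonovits~\cite{BS}]\label{thm:BS}
A $C_{2k}$-free graph of order $n$ has $O_k(n^{1+1/k})$ edges.
\end{theorem}

\begin{theorem}[Lv, Gy\H{o}ri, He, Salia, Tompkins, and Zhu~\cite{Lv}]\label{thm:Lv}
If nonnegative weights $w$ on the pairs of a finite set have sum $1$, then $Z(w)\le\ell^{-\ell}$.
\end{theorem}

We also use the inequalities $|\tr(XY)|\le\|X\|_{\mathrm F}\|Y\|_{\mathrm F}$ and $\|XY\|_{\mathrm F}\le\|X\|_{\mathrm F}\|Y\|_{\mathrm F}$ for the Frobenius norm. The arguments for parts (i) and (ii) below come from~\cite{LW}.

\begin{lemma}\label{lem:codegree}
Let $G$ be a $C_{2k}$-free graph of order $n$ with adjacency matrix $A$, and let $J$ be the graph on $V(G)$ formed by the pairs with $f(u,v)\ge2k$.
\begin{enumerate}[label=(\roman*)]
\item $J$ is $C_k$-free, and no $J[N_G(x)]$ contains a path on $k$ vertices.
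\item The $i$th largest degree of $G$ is $O_k(ni^{-2/3})$.
\item If all degrees of $G$ are at most $\Delta$, where $1\le\Delta\le n$, then $\|A^2\|_{\mathrm F}^2=O_k(n^{3/2}\Delta^{1/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{(i)} Given such a cycle or path, greedily replace its edges by paths of length two in $G$ with new middle vertices, avoiding $x$ in the second case. Fewer than $2k$ vertices are excluded at each step, so this is possible. We obtain a $C_{2k}$, in the second case after closing the path through $x$.

\textit{(ii)} Let $S$ consist of $i$ vertices of largest degree. Cover the other vertices by at most $n/i$ sets $T$ of size at most $i$, using one empty set if $i=n$. Every edge meeting $S$ lies in some $G[S\cup T]$, and each of these graphs has $O_k(i^{4/3})$ edges by Theorem~\ref{thm:BS}. So the degrees in $S$ sum to $O_k(ni^{1/3})$.

\textit{(iii)} Put $\Sigma=\sum_vd_G(v)^2$. Then $\|A^2\|_{\mathrm F}^2=\Sigma+2\sum_{\{u,v\}}f(u,v)^2$. Since $2\sum_{\{u,v\}}f(u,v)\le\Sigma$, the pairs outside $J$ contribute at most $2k\Sigma$. By (i), every subgraph of $J[N_G(x)]$ has a vertex of degree less than $k$, so $J[N_G(x)]$ has an orientation with all outdegrees less than $k$. Bounding $f(u,v)$ by the degree of the tail gives
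\[
\sum_{uv\in E(J)}f(u,v)^2=\sum_x\sum_{uv\in E(J[N_G(x)])}f(u,v)\le k\sum_x\sum_{u\in N_G(x)}d_G(u)=k\Sigma .
\]
Finally, with $i=\lceil(n/\Delta)^{3/2}\rceil$, part (ii) gives $\Sigma\le i\Delta^2+O_k(n^2i^{-1/3})=O_k(n^{3/2}\Delta^{1/2})$.
\end{proof}

\begin{lemma}\label{lem:attained}
The number $\beta=\beta(\ell,k)$ is finite and is attained by a template. For each $N\ge1$, some template $\mu$ on at most $N$ vertices has $Z(w_\mu)\ge\beta-s^{\ell+2}/N$.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the family of subsets of $\mathbb N$ of size at most $s$. It is a countable compact subspace of $\{0,1\}^{\mathbb N}$. Call a probability measure $\mu$ on $\mathcal K$ \emph{admissible} if the pairs with $w_\mu(uv)>0$ form a possibly infinite $C_k$-free graph. For a finite set $S$, the image of such a measure under $Q\mapsto Q\cap S$ is a template with the same weights inside $S$. We call it the \emph{restriction} to $S$. It follows that $Z(w_\mu)\le\beta$ for every admissible $\mu$.

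Put $\mu_v=\sum_{Q\ni v}\mu(Q)$. The weights at $v$ sum to at most $s\mu_v\le s$. Counting walks shows that
\begin{equation}\label{eq:tail}
W(u,v)\le s^{\ell-1}\mu_v,
\end{equation}
and that the $\ell$-cycles through $v$ have total weight at most $(s\mu_v)^2s^{\ell-2}$. Label the vertices of a template so that $\mu_1\ge\mu_2\ge\cdots$. Then $\mu_i\le s/i$, so restriction to $\{1,\ldots,N\}$ decreases $Z$ by at most $s^{\ell+2}/N$. The case $N=1$ shows that $\beta$ is finite. It remains to prove that $\beta$ is attained.

Take templates labeled in this way whose values tend to $\beta$, and let $\mu$ be a weak limit of a subsequence. The weight of each pair converges. Hence $\mu$ is admissible, and $Z(w_\mu)\ge\beta-s^{\ell+2}/N$ for all $N$. Thus $Z(w_\mu)=\beta$.

For this $\mu$, let $g(Q)=\sum_{\{u,v\}\subseteq Q}W(u,v)$. Moving a small mass between two atoms of $\mu$, in either direction, preserves admissibility. By maximality, $g$ is therefore constant on the atoms.

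Suppose that infinitely many distinct pairs $u_iv_i$ lie on $\ell$-cycles of positive weight, and choose atoms $Q_i\ni u_i,v_i$. After passing to a subsequence, $Q_i$ converges to some $R\in\mathcal K$, with $R\subseteq Q_i$ and $\{u_i,v_i\}\not\subseteq R$ for all $i$. Since $\min(Q_i\setminus R)\to\infty$ and $\mu_v\to0$, inequality \eqref{eq:tail} gives $g(Q_i)\to g(R)$. Hence $g(Q_i)=g(R)$ for all $i$. This is impossible, because $g(Q_i)\ge g(R)+W(u_i,v_i)>g(R)$.

So all $\ell$-cycles of positive weight lie in one finite set, and the restriction to this set attains $\beta$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take an optimal template $\mu$ on a graph $F$. Start with $V(F)$ as an independent set. For each clique $Q$, add $\lfloor\mu(Q)(n-|V(F)|)\rfloor$ vertices with neighborhood $Q$, and then add isolated vertices to reach order $n$. A $C_{2k}$ in this bipartite graph would give a $C_k$ in $F$. Two vertices $u,v\in V(F)$ have $w_\mu(uv)n-O(1)$ common neighbors, so there are $\beta(\ell,k)n^\ell-O(n^{\ell-1})$ copies of $C_{2\ell}$.

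For the upper bound, let $G$, $A$ and $J$ be as in Lemma~\ref{lem:codegree}. Let $S$ be the set of vertices of degree greater than $n/\log n$. By part (ii) of that lemma, $|S|=O((\log n)^{3/2})$. Let $B$ be the set of $x\notin S$ for which $N_G(x)\cap S$ is not a clique of $J$. Each such $x$ is a common neighbor of a pair in $S$ with codegree below $2k$, so $|B|\le k|S|^2$.

Let $G_0$ consist of the edges between $S$ and $V(G)\setminus(S\cup B)$, and let $D$ be the adjacency matrix of the remaining edges. For large $n$, these remaining edges form a $C_{2k}$-free graph with maximum degree at most $n/\log n$. Lemma~\ref{lem:codegree}(iii), applied to this graph and to $G$, gives $\|D^2\|_{\mathrm F}=o(n)$ and $\|A^2\|_{\mathrm F}=O(n)$. Hence
\[
\|DA\|_{\mathrm F}^2=\tr(D^2A^2)=o(n^2).
\]
The number of $2\ell$-cycles of $G$ not contained in $G_0$ is therefore at most
\[
\tr(DA^{2\ell-1})\le\|DA\|_{\mathrm F}\,\|A^2\|_{\mathrm F}^{\ell-1}=o(n^\ell).
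\]

Put $Q_x=N_G(x)\cap S$ for $x\notin S\cup B$, and $Q_x=\varnothing$ otherwise. The distribution $\mu$ of $Q_x$ for a uniformly random $x\in V(G)$ is a template on $J[S]$. Two vertices $u,v\in S$ have exactly $nw_\mu(uv)$ common neighbors in $G_0$, and every cycle of $G_0$ alternates between $S$ and its complement. Thus
\[
N(C_{2\ell},G_0)\le Z(w_\mu)n^\ell\le\beta(\ell,k)n^\ell .
\]

Attainment and approximation are given by Lemma~\ref{lem:attained}. In particular, $\beta(\ell,k)$ is the maximum of an integer polynomial on a finite-dimensional standard simplex, so it is algebraic by the Tarski--Seidenberg theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hexagon}]
For any $k$, the weights $w_\mu$ of a template sum to at most $\binom s2$. Theorem~\ref{thm:Lv} gives
\begin{equation}\label{eq:upper}
\beta(\ell,k)\le\left(\frac{s(s-1)}{2\ell}\right)^\ell .
\end{equation}
For $k=3$ the right side is $\ell^{-\ell}$, which is attained by the uniform distribution on the edges of $C_\ell$. Now apply Theorem~\ref{thm:main}.
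\end{proof}

\section{Proof of the necklace formula}

In this section, asymptotic notation refers to $k\to\infty$, and $c$ is a sufficiently small absolute constant. By decreasing $c$, we may assume that $k$ is as large as we wish, since $k^2\le e^{ck}$.

We first optimize the weights on a necklace. We then group the large cliques of an arbitrary template into blocks, and show that essentially all weighted cycles pass between the blocks in the same way.

\subsection{Weighted necklaces}

Let
\[
\lambda=\max_{x>0}\frac{\log P(x)}{x},
\]
attained at $x^*$. Thus $P(x)\le e^{\lambda x}$ for all $x>0$. Fix $2t$ vertices of $K_s$, and let $P_t(z)$ count by size the edge sets of linear forests whose vertices of degree one are exactly these $2t$ vertices. So $P_0=1$ and $P_1=P$. Let $\widetilde P(z)=\sum_{j=1}^{s-2}(s-3)_{j-1}z^j$; it counts the paths between two given vertices that avoid a third.

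\begin{lemma}\label{lem:P}
The following hold for large $k$.
\begin{enumerate}[label=(\roman*)]
\item $\lambda=(pq+o(1))s^2$. For each $\varepsilon>0$ there is $\eta>0$ such that, for all large $k$,
\[
P(\xi/s)e^{-\lambda\xi/s}\le\xi e^{-\eta\xi s}\le\frac1{\eta s}\qquad\text{whenever }\xi>0\text{ and }|\xi-1/q|\ge\varepsilon .
\]
\item $sx^*=1/q+o(1)$ and $\lambda<pq\,s(s-1)$.
\item $P(x)\le0.9e^{2\lambda x}$ and $\widetilde P(x)\le0.4e^{\lambda x}$ for all $x>0$.
\item $P_t\le0.9^{t-1}P$ coefficientwise for $1\le t\le s/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{(i)} Let $\phi(\xi)=\max_{0\le a\le1}\int_0^a\log(\xi(1-u))\,du$. This is $0$ for $\xi\le1$ and $\log\xi-1+1/\xi$ for $\xi\ge1$. For $\xi>1$, the derivative of $\phi(\xi)/\xi$ has the sign of $2-2/\xi-\log\xi$. Hence $\phi(\xi)/\xi$ increases on $[1,1/q]$, decreases afterwards, and has maximum $pq$.

Comparing a sum with an integral gives $(s-2)_i(\xi/s)^i\le e^{s\phi(\xi)}$, so $P(\xi/s)\le\xi e^{s\phi(\xi)}$ and $\lambda\le pqs^2+s$. At $\xi=1/q$, the term of degree $\lfloor ps\rfloor$ alone is $e^{(p+o(1))s}$, so $\lambda\ge(pq-o(1))s^2$. For the second assertion, choose $\eta$ so that $\phi(\xi)\le(pq-2\eta)\xi$ whenever $|\xi-1/q|\ge\varepsilon$.

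\textit{(ii)} The first assertion follows from (i). Also
\begin{equation}\label{eq:poisson}
P(x)=(s-2)!\,x^{s-1}\sum_{i=0}^{s-2}\frac{x^{-i}}{i!}.
\end{equation}
Bounding the sum by $e^{1/x}$ and using Stirling's formula, we get $P(x^*)=O(s^{-1/2})e^{s\phi(sx^*)}$. Hence $\lambda\le pqs^2-\Omega(s\log s)$.

\textit{(iii)} For $x\le3/s$, part (i) gives $\widetilde P(x)\le P(x)=o(e^{\lambda x})$, since $1/q>4$. For $x\ge3/s$, use $e^{-\lambda x}=o(1)$ and $(s-2)x\widetilde P(x)=P(x)-x$.

\textit{(iv)} Choosing the pairing of the ends, the path lengths and the inner vertices gives
\[
[z^j]P_t=(2t-1)!!\binom{j-1}{t-1}(s-2t)_{j-t}\qquad(t\le j\le s-t).
\]
Put $u=s-2t$. For $t+1\le j\le s-t-1$,
\[
\frac{[z^j]P_{t+1}}{[z^j]P_t}=\frac{2t+1}{t}\cdot\frac{(j-t)(s-t-j)}{u(u-1)}\le\frac{2t+1}{t}\cdot\frac{\lfloor u^2/4\rfloor}{u(u-1)}.
\]
This is at most $5/6$ if $t=1$ and $s$ is large, and also if $t\ge2$ and $u\ge3$. The only other case is $u=2$, where the ratio is at most $5/4$. Since $\frac54(\frac56)^{s/2-2}\le0.9^{s/2-1}$ for large $s$, the claim follows.
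\end{proof}

For $j\ge0$, define
\[
b(j)=\sup\Bigl\{e^{-\lambda(x_1+\cdots+x_m)}[z^j]\prod_{i=1}^mP(x_iz):\ m\ge0,\ x_1,\ldots,x_m>0\Bigr\}.
\]
By the choice of $\lambda$, we have $b(j)\le1$.

\begin{lemma}\label{lem:b}
Let $k^2/2\le j\le e^{ck}$. Then $1/j\le b(j)\le1.1\,b(j+1)$, and $b(j)$ is attained with $x_1=\cdots=x_m$ and $m=(1+o(1))j/(ps)$.
\end{lemma}

\begin{proof}
By \eqref{eq:poisson}, $e^{-\lambda x^*}P(x^*z)$ is the probability generating function of $s-1-\Pi$, where $\Pi$ is a Poisson variable of mean $1/x^*=(q+o(1))s$ conditioned on $\Pi\le s-2$. This condition fails with probability $e^{-\Omega(s)}$. Choose $m$ with $|m(s-1-1/x^*)-j|\le s$, and put $\Lambda=m/x^*=\Theta(j)$. Then $m(s-1)-j=\Lambda+O(\sqrt\Lambda)$, and a Poisson variable of mean $\Lambda$ takes this value with probability $\Omega(j^{-1/2})$. As $c$ is small,
\[
b(j)\ge\Omega(j^{-1/2})-me^{-\Omega(s)}\ge1/j .
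\]

Only $1\le m\le j$ matters, and the function being maximized vanishes when some $x_i=0$ and at infinity. So there is a maximizer $x_1,\ldots,x_m$. Put $\xi_i=sx_i$ and $A_r=[z^r]\prod_iP(x_iz)$, and let $A_r^{(i)}$ be the same coefficient with the $i$th factor omitted. At the maximizer, $\partial A_j/\partial x_i=\lambda A_j$. Since $A_j$ is homogeneous of degree $j$ and has degree less than $s$ in each variable, we get $\lambda\sum_ix_i=j$ and $\lambda x_i\le s$. In particular $\xi_i=O(1)$.

The identity $P(x)=x\bigl(1+(s-1)P(x)-xP'(x)\bigr)$, applied to the $i$th factor, yields
\begin{equation}\label{eq:ratio}
\frac{A_{j+1}}{A_j}=x_i(s-1-\lambda x_i)+\frac{x_iA_j^{(i)}}{A_j}\qquad(1\le i\le m).
\end{equation}
Maximality gives $A_j^{(i)}\le e^{-\lambda x_i}A_j$, so the last term is at most $1/\lambda$. The right side is therefore $\xi_i(1-pq\xi_i)+o(1)$.

If $|\xi_i-1/q|\ge\varepsilon$ for all $i$, with $\varepsilon$ fixed, then Lemma~\ref{lem:P}(i) gives
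\[
b(j)\le\exp\Bigl(-(\eta s-1)\sum_i\xi_i\Bigr)\le e^{-\eta j/2}<1/j .
\]
So some $\xi_i$ equals $1/q+o(1)$, and \eqref{eq:ratio} gives $A_{j+1}/A_j=1+o(1)$. This proves $b(j)\le1.1\,b(j+1)$. It also shows that every $\xi_i$ is within $o(1)$ of a root of $\xi(1-pq\xi)=1$, that is, of $1/q$ or $1/p$. The second possibility would give $b(j)\le e^{-\Omega(s)}<1/j$ by Lemma~\ref{lem:P}(i). Hence $\xi_i=1/q+o(1)$ for all $i$, and $m=(1+o(1))j/(ps)$.

Finally, suppose $x_1>x_2$. Put $g(x)=x(s-1-\lambda x)$ and $h(x)=[z^j]P(xz)\prod_{i\ge3}P(x_iz)$. The polynomial $h(x)/x$ has nonnegative coefficients, so \eqref{eq:ratio} gives
\[
g(x_1)-g(x_2)=\frac{x_2h(x_1)-x_1h(x_2)}{A_j}\ge0 .
\]
But $g'=(1-2p+o(1))s<0$ on $[x_2,x_1]$, a contradiction.
\end{proof}

For the rest of this section let $k^2\le\ell\le e^{ck}$. With $m$ equal weights, the best common value is $\ell/(\lambda m)$. Thus Lemma~\ref{lem:b} gives
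\begin{equation}\label{eq:value}
\max_{m\ge1}\ m^{-\ell}[z^\ell]P(z)^m=(e\lambda/\ell)^\ell\,b(\ell),
\end{equation}
and the maximum is attained at some $m>k$, because $p<1$. This proves the lower bound in Theorem~\ref{thm:necklace}.

\subsection{Blocks and routes}

\begin{theorem}[Williamson~\cite{Wi}]\label{thm:Wi}
In a graph of order $N\ge4$ and minimum degree at least $(N+2)/2$, any two vertices are joined by paths of all lengths $2,\ldots,N-1$.
\end{theorem}

A \emph{block system} is a finite family of $s$-element sets, called \emph{blocks}, whose incidence graph has girth greater than $k$. In particular, two blocks share at most one vertex. Call a clique \emph{large} if it has at least $k/2+2$ vertices.

\begin{lemma}\label{lem:blocks}
For every finite $C_k$-free graph $F$, there is a block system on a superset of $V(F)$ such that each large clique of $F$ lies in a block.
\end{lemma}

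\begin{proof}
Consider the nonempty unions of large cliques that have at most $s$ vertices, and call the maximal ones \emph{clusters}. Theorem~\ref{thm:Wi} applies to $F[U]$ for each cluster $U$, and two large cliques in one cluster share at least two vertices.

A large clique $Q$ that meets a cluster $U$ in two vertices $u,v$ lies in $U$. Otherwise $|U\cup Q|\ge k$ by maximality, and a Hamilton $u$--$v$ path of $F[U]$ closes to a $C_k$ through $k-|U|$ vertices of $Q\setminus U$.

Let $U'\ne U$ be another cluster. If one large clique in $U'$ met $U$ twice, then it would lie in $U$, and hence so would all large cliques in $U'$. This is impossible, so each meets $U$ at most once. Suppose that $u,v\in U\cap U'$ are distinct. Choose large cliques $Q\ni u$ and $Q'\ni v$ in $U'$, and a vertex $v'\in Q\cap Q'$; then $v'\notin U$. There is a $u$--$v$ path with exactly $k-|U|$ inner vertices, all in $Q\setminus\{u\}$, the last of which is $v'$. Together with a Hamilton $u$--$v$ path of $F[U]$, it forms a $C_k$. Thus $|U\cap U'|\le1$.

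Suppose that a shortest cycle in the incidence graph of the clusters has length $2d\le k$. Then $d\ge3$, consecutive clusters $U_i,U_{i+1}$ on it share exactly one vertex, and nonconsecutive ones are disjoint. By Theorem~\ref{thm:Wi}, $F$ has cycles of all lengths from $2d$ to $\sum_i(|U_i|-1)>k$, a contradiction. To finish, enlarge each cluster to size $s$ with new vertices of its own.
\end{proof}

Give each block $Q$ of a block system a weight $x_Q>0$, give every pair in $Q$ the weight $x_Q$, and put $X=\sum_Qx_Q$. For a vertex set $O$, let $\mathcal L(O)$ be the family of edge sets $L$ with the following properties: all degrees are at most two, the set of vertices of degree one is $O$, every edge lies in a block, and no cycle of $L$ lies in a single block.

The edges of $L$ in a block $Q$ form a linear forest $L_Q$. Its vertices of degree one are the \emph{ports} of $Q$. The \emph{route} of $L$ is the set of incidences $(Q,v)$ for which $v$ is a port of $Q$. By Lemma~\ref{lem:P}(iv),
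\begin{equation}\label{eq:route}
\text{the $j$-edge members of $\mathcal L(O)$ with a given route weigh at most }b(j)e^{\lambda X}
\end{equation}
in total. This bound improves by a factor $0.9$ if some block has more than two ports.

\begin{lemma}\label{lem:route}
Suppose that there are at most $\ell^3$ blocks. For every $O$, all members of $\mathcal L(O)$ outside a subfamily of total weight at most $\ell^{-5}e^{\lambda X}$ have the same route.
\end{lemma}

\begin{proof}
Let $\omega(R)e^{\lambda X}$ be the total weight of the members with route $R$. If $Q$ has $2t_Q$ ports in $R$, then
\begin{equation}\label{eq:product}
\omega(R)\le\prod_QP_{t_Q}(x_Q)e^{-\lambda x_Q},
\end{equation}
and every factor is at most $1$. Let $R,R'$ be routes of members of $\mathcal L(O)$, and let $D=R\triangle R'$. In either route, the nodes of odd degree are exactly the vertices of $O$. So $D$ decomposes into edge-disjoint cycles of the incidence graph. We claim that
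\begin{equation}\label{eq:pair}
\omega(R)\omega(R')\le0.9^{|D|/16}.
\end{equation}

Let $Q$ be a block meeting $D$, with $2t$ ports in $R$ and $2t'$ ports in $R'$. Then $d_D(Q)\le2(t+t')$. Call $Q$ \emph{plain} if $t=t'=1$. If $Q$ is not plain, Lemma~\ref{lem:P}(iii),(iv) bounds the product of its two factors in \eqref{eq:product} by $0.9^{t+t'-2}$ when $t,t'\ge1$, and by $0.9^{t+t'}$ otherwise. In both cases the product is at most $0.9^{d_D(Q)/6}$. Let $T$ be the sum of $d_D(Q)$ over the blocks that are not plain.

Cut the cycles of the decomposition at their blocks into $|D|/2$ paths $QvQ'$. Take a maximal family $M$ of these paths in which all end blocks are plain and distinct. Each of the $|D|/2$ paths has an end that is not plain or is used by $M$, so $|D|/2\le T+8|M|$.

For $QvQ'\in M$, the vertex $v$ is not a port of $Q$ in one of the two routes. For any $L$ with that route, at least one of the paths $L_Q,L_{Q'}$ avoids $v$, since otherwise $v$ has degree at least three. In the bound \eqref{eq:product} for that route, we may thus replace the factors of $Q$ and $Q'$ by
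\[
\bigl(\widetilde P(x_Q)P(x_{Q'})+P(x_Q)\widetilde P(x_{Q'})\bigr)e^{-\lambda(x_Q+x_{Q'})}\le0.8 .
\]
These replacements involve disjoint pairs of blocks, so they can be made simultaneously. We obtain $\omega(R)\omega(R')\le0.9^{T/6+|M|}$, which implies \eqref{eq:pair}.

Let $R_0$ maximize $\omega$, and put $\delta=0.9^{1/32}$. By \eqref{eq:pair}, $\omega(R)\le\delta^{|R\triangle R_0|}$. Two nodes of the incidence graph are joined by at most one path of length at most $k/2$. Hence a cycle of length $2d>k$ is determined by listing every $\lfloor k/4\rfloor$th block on it. The list has at most $7d/k$ entries, so there are at most $\ell^{21d/k}\le e^{21cd}$ such cycles. Taking a product over all cycles $C$ of the incidence graph, we get
\[
\sum_{R\ne R_0}\omega(R)\le\prod_C\bigl(1+\delta^{|C|}\bigr)-1\le\exp\Bigl(\sum_{d>k/2}e^{21cd}\delta^{2d}\Bigr)-1=O(\delta^{k/2}).
\]
This is at most $\ell^{-5}$ because $c$ is small.
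\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:necklace}]
Let $\mu$ be an optimal template, and take a block system from Lemma~\ref{lem:blocks}, with ground set $V$. Introduce variables $x_Q\ge0$ for the blocks and $y_{uv}\ge0$ for all pairs in $V$. Write $X$ and $Y$ for their respective sums, and put
\[
w(uv)=y_{uv}+\sum_{Q\ni u,v}x_Q,\qquad \Psi=e^{-\lambda X-5Y/4}Z(w).
\]
Starting from zero, add $\ell\mu(K)/\lambda$ to the variable of one block containing $K$, for each large clique $K$. For each other clique $K$, add $\ell\mu(K)/\lambda$ to $y_{uv}$ for all pairs in $K$. In the latter case $\frac54\binom{|K|}2\le(\frac5{32}+o(1))s^2\le\lambda$, since $pq>0.16$. Hence $\lambda X+5Y/4\le\ell$ and $w\ge(\ell/\lambda)w_\mu$, which gives $\Psi\ge(\ell/(e\lambda))^\ell\beta(\ell,k)$. By \eqref{eq:value}, it suffices to show that $\Psi\le b$ for all values of the variables, where $b=b(\ell)\ge1/\ell$.

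The function $\Psi$ vanishes at infinity, so it has a maximum. Fix a maximizer, write $Z=Z(w)$, and suppose that $\Psi>b$. Discard the blocks with $x_Q=0$. Differentiation and homogeneity give
\begin{equation}\label{eq:critical}
\sum_{\{u,v\}\subseteq Q}W(u,v)=\lambda Z\ \text{ for each block }Q,\qquad W(u,v)=\tfrac54Z\ \text{ if }y_{uv}>0,
\end{equation}
and $\lambda X+5Y/4=\ell$.

\medskip
\noindent\textbf{Step 1.} There are at most $\ell^3$ blocks.

For distinct $u,v,v'$, increasing $y_{uv}$ and $y_{uv'}$ by $1$ cannot increase $\Psi$. So the $v'$--$v$ paths with $\ell-2$ edges that avoid $u$ have total weight at most $e^{5/2}Z$. It follows that $W(u,v)\le e^{5/2}d_uZ$, where $d_u=\sum_{v'}w(uv')$. Since $\lambda>\frac14\binom s2$, by \eqref{eq:critical} each block contains a pair with $W(u,v)\ge Z/4$, and then $d_u,d_v\ge1/50$. As $\sum_ud_u=s(s-1)X+2Y=O(\ell)$, there are $O(\ell^2)$ such pairs. Each lies in at most one block.

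\medskip
\noindent\textbf{Step 2.} All $y_{uv}$ vanish.

We have $b(j)\le1.1^{\ell-j}b$ for $0\le j\le\ell$. For $j\ge\ell/2$ this follows from Lemma~\ref{lem:b}, and for smaller $j$ from $b(j)\le1$ and $b\ge1/\ell$. Expand $W(u,v)$ according to the set $S$ of edges that contribute their $y$-variable. The other $\ell-1-|S|$ edges of the path form a member of $\mathcal L(O)$, where $O$ is determined by $S,u,v$. By \eqref{eq:route} and Lemma~\ref{lem:route},
\[
e^{-\lambda X}W(u,v)\le\sum_S\bigl(1.1^{|S|+1}b+\ell^{-5}\bigr)\prod_{u'v'\in S}y_{u'v'}\le1.2\,b\,e^{1.1Y}.
\]
Since $\Psi>b$, this gives $W(u,v)<1.2Z$. Thus $y_{uv}=0$ by \eqref{eq:critical}.

\medskip
Every $\ell$-cycle of positive weight now belongs to $\mathcal L(\varnothing)$, as $\ell>s$. Let $R_0$ be the common route given by Lemma~\ref{lem:route} for $O=\varnothing$.

\medskip
\noindent\textbf{Step 3.} Every block has exactly two ports in $R_0$.

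If some block has more than two, then $\Psi\le0.9b+\ell^{-5}<b$. Suppose that a block $Q$ has none. Then the $\ell$-cycles with no edge in $Q$ have total weight at least $(b-\ell^{-5})e^{\lambda X}$. Increase $x_Q$ by $1/\lambda$. This leaves their weight unchanged, and by \eqref{eq:critical} and convexity it increases $Z$ by at least $Z$. So the cycles with an edge in $Q$ now have total weight at least $be^{\lambda X}$. The two classes of cycles have no route in common, and both weigh more than $\ell^{-5}e^{\lambda X+1}$. This contradicts Lemma~\ref{lem:route} for the new weights.

\medskip
\noindent\textbf{Step 4.} A vertex lying in two blocks is a port of both in $R_0$.

Suppose that $v\in Q\cap Q'$ is not a port of $Q$. Consider all ways of choosing, in each block, a path between its two ports, with $\ell$ edges in total. Let their total weight be $b'e^{\lambda X}$; then $b'\le b$. The choices in which the path in $Q$ or in $Q'$ is a single edge contribute at most $2b(\ell-1)\max_xxe^{-\lambda x}\le b/2$ to $b'$. For any other prescribed path lengths, $v$ lies on both paths in a proportion at least $s^{-2}$ of the choices. Such choices give $v$ degree at least three, so they are not cycles. Hence
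\[
\Psi\le b'-s^{-2}(b'-b/2)+\ell^{-5}\le b-\frac{b}{2s^2}+\ell^{-5}<b,
\]
a contradiction.

\medskip
Since $\Psi>\ell^{-5}$, some $\ell$-cycle has route $R_0$. By Step 3, $R_0$ is then a single cycle through all blocks. By Step 4, every other edge of the incidence graph is pendant. The route of any $\ell$-cycle is nonempty and has all degrees even, so it equals $R_0$. Now \eqref{eq:route} gives $\Psi\le b$, the final contradiction.
\end{proof}

\section{Proof of the growth estimates}

The upper bound combines the following permanent inequality with an entropy estimate of mean-field type. Extensions of the former to nonnegative matrices appear in~\cite{So}, and general mean-field bounds for quadratic interactions in~\cite{BM}. We prove the versions that we need.

\begin{theorem}[Br\'egman~\cite{Br}]\label{thm:Br}
A square $0$--$1$ matrix with positive row sums $r_i$ has permanent at most $\prod_i(r_i!)^{1/r_i}$.
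\end{theorem}

\begin{lemma}\label{lem:entropy}
As $k\to\infty$, uniformly in $\ell>k$, we have $\beta(\ell,k)\le((\gamma+o(1))s^2/\ell)^\ell$.
\end{lemma}

\begin{proof}
Take a template $\mu$ and enlarge each of its cliques to size $s$ with new vertices. This does not decrease $Z$, and we make no further use of $C_k$-freeness. Put
\[
w=\frac{\ell}{pq\,s(s-1)}\,w_\mu,\qquad d_v=\sum_uw(uv),
\]
and discard the vertices with $d_v=0$. Then $\sum_vd_v=\ell/(pq)$ and $w(uv)\le d_v/(s-1)$. We must show that $Z(w)\le e^{\ell+o(\ell)}$.

Let $M_{uv}=w(uv)/\sqrt{d_ud_v}$ and $M_{vv}=0$. Then
\begin{equation}\label{eq:M}
M_{uv}\le\frac1{s-1},\qquad\sum_uM_{uv}^2\le\frac1{s-1},\qquad a^{\mathsf T}Ma\le\|a\|^2\ \text{ for every vector }a.
\end{equation}
The last inequality follows from $2a_ua_v/\sqrt{d_ud_v}\le a_u^2/d_u+a_v^2/d_v$.

Let $U$ be an $\ell$-set with indicator vector $\sigma$. The $\ell$-cycles on $U$ have total weight at most $\per(M[U])\prod_{v\in U}d_v$. A row of $(s-1)M[U]$ with sum $r$ is a convex combination of $0$--$1$ rows with at most $\lceil r\rceil$ ones. The permanent is linear in each row, and $(j!)^{1/j}\le(1+\varepsilon)j/e+O_\varepsilon(1)$ for every $\varepsilon>0$. The average row sum of $M[U]$ is $\sigma^{\mathsf T}M\sigma/\ell\le1$. So Theorem~\ref{thm:Br}, the AM--GM inequality and $t\le pe^{t/p-1}$ give
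\[
\per(M[U])\le\left(\frac{\sigma^{\mathsf T}M\sigma/\ell+o(1)}{e}\right)^\ell\le\left(\frac p{e^2}\right)^\ell\exp\left(\frac{\sigma^{\mathsf T}M\sigma}{p}+o(\ell)\right).
\]
Thus $Z(w)\le e^{o(\ell)}\Xi$, where
\[
\Xi=\sum_{|U|=\ell}e^{\Phi(\sigma)},\qquad\Phi(\sigma)=\sum_v\sigma_v\log\frac{pd_v}{e^2}+\frac{\sigma^{\mathsf T}M\sigma}{p}.
\]

We may assume $\Xi>0$. Choose $\sigma$ with probability $e^{\Phi(\sigma)}/\Xi$, so that $\log\Xi=H(\sigma)+\E\Phi(\sigma)$, where $H$ is entropy. Order the vertices, and let $\rho_v$ be the conditional expectation of $\sigma_v$ given the earlier coordinates. Then $H(\sigma)=\E\sum_vh(\rho_v)$, where $h$ is the binary entropy function. The coordinates of $\sigma-\rho$ are martingale differences whose variances sum to at most $\ell$. Hence \eqref{eq:M} gives $\E\|M(\sigma-\rho)\|^2\le\ell/(s-1)$. Also $\E\|\sigma+\rho\|^2\le4\ell$. By Cauchy--Schwarz,
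\[
\E\,\sigma^{\mathsf T}M\sigma=\E\,\rho^{\mathsf T}M\rho+\E\,(\sigma+\rho)^{\mathsf T}M(\sigma-\rho)\le\E\|\rho\|^2+\frac{2\ell}{\sqrt{s-1}} .
\]
Therefore
\[
\log\Xi\le\E\sum_v\Bigl(h(\rho_v)+\rho_v\log\frac{pd_v}{e^2}+\frac{\rho_v^2}{p}\Bigr)+o(\ell).
\]

Since $pq\sum_vd_v=\ell$, it remains to check that $h(t)+t\log(pd/e^2)+t^2/p\le pqd$ for $0\le t\le1$ and $d>0$. This is clear for $t=0$. For $t>0$, the left side minus the right side is largest at $d=t/(pq)$, where it equals $t\psi(t)$ with
\[
\psi(t)=2p-3+\frac tp-\frac{(1-t)\log(1-t)}{t}=2p-2+\frac tp-\sum_{i\ge1}\frac{t^i}{i(i+1)} .
\]
The function $\psi$ is concave, and $\log q=-2p$ gives $\psi(p)=\psi'(p)=0$. So $\psi\le0$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
By Stirling's formula, if $N\to\infty$ and $a=(p+o(1))N$, then
\begin{equation}\label{eq:stirling}
(N)_a=\bigl((eq+o(1))N\bigr)^a .
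\end{equation}

\textit{(i)} The upper bound is \eqref{eq:upper}. For the lower bound, fix $k$ and an integer $r\ge2$, and let $\ell\to\infty$. Put $N=\lceil\ell/p\rceil$ and $m=r\ell$. Choose $s$-subsets $Q_1,\ldots,Q_m$ of an $N$-set independently and uniformly, and let $\mu$ give each of them mass $1/m$. Let $\mathcal E$ be the event that the incidence graph of this indexed family has girth greater than $2k$.

On $\mathcal E$, the measure $\mu$ is a template. Indeed, a $C_k$ in the union of the complete graphs on the $Q_i$ gives a closed walk of length $2k$ in the incidence graph, and the edges of this walk form a tree. Each vertex of the $C_k$ is visited once, so it is a leaf of the tree. All $k$ vertices then lie in one $Q_i$, which is impossible.

Fix an $\ell$-cycle and assign distinct indices in $\{1,\ldots,m\}$ to its edges. There are $(N)_\ell(m)_\ell/(2\ell)$ ways to do this. The probability that each edge lies in its assigned set is at least $(s(s-1)/N^2)^\ell$. Condition on this event and reveal the other elements of the sets one at a time. Initially the known incidences form a cycle of length $2\ell$.

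Call a step \emph{good} if, in the current incidence graph, the new element has degree less than $\log N$ and is at distance greater than $2k$ from the set it joins. If all earlier steps were good, at most $sm/\log N+(\log N)^{O(1)}=o(N)$ choices fail to be good. So all steps are good with probability at least $(1-o(1))^{sm}=e^{-o(\ell)}$, and in that case $\mathcal E$ holds. Using \eqref{eq:stirling}, we obtain
\begin{align*}
\beta(\ell,k)\ge\E\bigl[Z(w_\mu)\mathbf 1_{\mathcal E}\bigr]
&\ge e^{-o(\ell)}\frac{(N)_\ell(m)_\ell}{2\ell\,m^\ell}\left(\frac{s(s-1)}{N^2}\right)^\ell\\
&\ge\left(\Bigl(1-\frac1r-o(1)\Bigr)\frac{\gamma s(s-1)}{\ell}\right)^\ell .
\end{align*}
As $r$ is arbitrary, (i) follows.

\textit{(ii)} The upper bound is Lemma~\ref{lem:entropy}. Put $a=\lfloor ps\rfloor$ and write $\ell=ma+r$ with $k<r\le2k$. In a necklace with $m+r$ beads, give $m$ beads mass $a/\ell$ and the others mass $1/\ell$. Count only the cycles with $a$ edges in each bead of the first kind and one edge in each other bead. By \eqref{eq:stirling},
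\[
\beta(\ell,k)\ge\ell^{-\ell}\bigl((s-2)_{a-1}a^a\bigr)^m=\ell^{-\ell}\bigl((\gamma+o(1))s^2\bigr)^{\ell-r}.
\]
This suffices, because $r\log s=o(\ell)$.

\textit{(iii)} Taking $x=\ell/(\lambda m)$ in $[z^\ell]P(z)^m\le x^{-\ell}e^{\lambda mx}$ shows that, for every $\ell$, the maximum in Theorem~\ref{thm:necklace} is at most $(e\lambda/\ell)^\ell$. For large $k$ we have $e\lambda<\gamma s(s-1)$ by Lemma~\ref{lem:P}(ii). The assertion now follows from (i).
\end{proof}

\section*{Declaration on the Use of Generative AI}
This paper, including its proofs, was produced by an AI system.

\end{document}
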